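# Coinductive Types Are Not Definable in Intensional Martin-Löf Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that coinductive types cannot be encoded through inductive types in intensional Martin-Löf type theory, if corecursion is to compute. More precisely, no type in a universe admits the destructors of an M-type, and a corecursor for the carriers in that universe, such that the computation rules hold judgementally. Nothing is assumed about the form of the encoding. The result survives the addition of arbitrary axioms, and so it applies to homotopy type theory.

In contrast, we construct such encodings in the calculus of inductive constructions and in Martin-Löf type theory with the eliminator K. This answers a question raised by Basold and Geuvers for both of the theories they name. The negative result rests on a Lefschetz fixed point theorem for normal forms.

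## 1 Introduction

In this paper, we determine whether coinductive types have to be primitive in intensional type theory. The basic case is the M-type of a family $B$ over $A$. It has destructors $\mathsf{hd}:M\to A$ and $\mathsf{tl}:\Pi z{:}M.\,B(\mathsf{hd}\,z)\to M$. Every coalgebra, given by $\ell:C\to A$ and $n:\Pi x{:}C.\,B(\ell\,x)\to C$, induces a map $\mathsf{corec}:C\to M$ with

$$\mathsf{hd}\,(\mathsf{corec}\,c)\equiv\ell\,c,\qquad \mathsf{tl}\,(\mathsf{corec}\,c)\,b\equiv\mathsf{corec}\,(n\,c\,b).\tag{1}$$

Why not simply define $M$ as the limit of its finite approximations? That construction gives the second equation only as a proof of equality, which the type checker cannot use. Basold and Geuvers [6] motivate their calculus of primitive coinductive types in part by this problem. They leave open whether an encoding can compute properly in Martin-Löf type theory (MLTT) or in the calculus of inductive constructions (CoIC).

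The difficulty is a regress. To pass one position $b$ to all approximations of a tree, we need proofs that their roots agree. To hand such proofs on to the subtree, we need proofs about these proofs, and so forth. The problem is to show that no encoding, however ingenious, escapes.

**Contributions.** First, we prove that the rules (1) are not derivable in MLTT, whatever axioms are added. Second, we derive them, for all indexed M-types, in the CoIC and in MLTT with K.

For the first result, we associate a finite complex to the normal form of $\mathsf{corec}\,c$. The destructor $\mathsf{tl}$ acts on this complex, and the dependence of the type of $b$ on $\mathsf{hd}$ makes the action homotopic to a constant. A trace formula then yields a piece of the corecursor that regenerates itself from one of its own instances. An interpretation in the ordinals shows that this is impossible.

**Related Work.** M-types were constructed from inductive types in extensional settings by Abbott, Altenkirch and Ghani [1] and by van den Berg and De Marchi [7]. Ahrens, Capriotti and Spadotti [4] did so in homotopy type theory, with a propositional computation rule. Closest to our positive results is the work of Rech [15], who improves the conversion behaviour using propositional resizing. To our knowledge, the idea of hiding the coalgebra in a proposition, which we use for the CoIC, is his.

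Impredicative encodings are studied in [8], and Geuvers [12] proves that coinduction is not derivable in $\lambda P2$. Our obstruction concerns conversion, not provability. For inductive types, Hugunin [13] showed that encodings by W-types can have judgemental computation rules. Cubical Agda [19] takes coinductive types as primitive.

Several of our tools are borrowed. Marked substitution comes from the differential λ-calculus [10], and the model in Appendix A resembles that of [18]. Our casts follow those of observational type theory [5], and the ranks adapt Gandy's monotone functionals [11]. The counting argument imitates the Reidemeister trace [14].

**Outline.** In Sec. 2 we fix the type theory and state the main theorem. Sec. 3 gives the encodings that do work, and it is independent of what follows. We introduce marked terms in Sec. 4, state their properties in Sec. 5, and prove the main theorem in Sec. 6. After concluding remarks in Sec. 7, the appendices prove the lemmas of Sec. 5.

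## 2 Typed Syntax

By MLTT we mean the base theory of [17]. It has cumulative universes $U_0:U_1:\cdots$ and Π-types with β and η. It also has the inductive types $\Sigma$, $\mathsf W$, $\mathsf{Id}$, $\mathbb N$, $\mathbf 0$, $\mathbf 1$, $\mathbf 2$, with dependent eliminators into all universes and their computation rules (ι). Terms have the forms

$$x,\qquad \lambda x.t,\qquad f\,a,\qquad Qx{:}X.Y\quad(Q\in\{\Pi,\Sigma,\mathsf W\}),\qquad \kappa(a_1,\dots,a_r).$$

Here $\kappa$ ranges over the remaining type formers, the constructors and the eliminators. Each is typed by a rule $z_1{:}Z_1,\dots,z_r{:}Z_r\vdash\kappa(\vec z):Z$, with universe levels left implicit. Abstractions and applications are annotated with their Π-type, up to conversion. Annotations do not count as subterms.

The *parameters* of $\mathsf{pair}(X,Y,a,b)$ and $\mathsf{sup}(X,Y,a,f)$ are $X$ and $Y$, and those of $\mathsf{refl}(X,a)$ are $X$ and $a$. We often omit them. Identity types have the based eliminator $\mathsf J(X,a,P,w,b,p):P\,b\,p$, where $w:P\,a\,\mathsf{refl}$ and $p:\mathsf{Id}(X,a,b)$.

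A term is *neutral* if it is a variable, or an eliminator with neutral scrutinee, applied to zero or more terms. Its *arguments* are those of the eliminator, followed by these terms.

Let $\Omega$ be a countable context with infinitely many variables of each of its types, and containing all variables we fix below. A *closed* term is a term over $\Omega$, taken up to conversion.

**Fact 2.1 (Normalisation).**

1. Consider the following strategy. At a Π-type, η-expand if necessary and go under the λ. At other types, reduce to weak head normal form and continue with the arguments. This strategy preserves types and terminates, and convertible terms have the same normal form.
2. The following relation $\prec$ on closed terms is well-founded. Below a function $f$ are all its arguments $a$ and all $f\,a$. Below a constructor term are its non-parameter arguments, and $a\prec\mathsf{refl}(X,a)$. Below a type are its elements. Finally, $X,\,Y[a/x]\prec Qx{:}X.Y$ and $X\prec\mathsf{Id}(X,a,b)$.
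3. The strategy still terminates if, on meeting a term whose type is neither a Π-type nor a universe, it also treats that type.

These are standard outcomes of the reducibility method, and they are the only results we use without proof. See [2, 3] for the reduction-based argument, and [9] for cumulative universes and a remark on the extension to W-types. Item 2 is the induction that underlies reducibility. For item 3, note that each semantic type in [9] carries its own normal form, which reification may record.

**Definition 2.2 (Encoding).** Let $\Gamma$ be a context that contains variables $A:U_0$ and $B:A\to U_0$, and possibly others. An *encoding of M-types* consists of terms $M:U_k$, $\mathsf{hd}$ and $\mathsf{tl}$ in $\Gamma$, and a term $m:M$ in

$$\Gamma,\quad C:U_k,\quad \ell:C\to A,\quad n:\Pi x{:}C.\,B(\ell\,x)\to C,\quad c:C,$$

such that $\mathsf{hd}\,m\equiv\ell\,c$ and $\mathsf{tl}\,m\,b\equiv m[n\,c\,b/c]$ for a variable $b:B(\ell\,c)$.

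Note that we ask for neither uniqueness nor coinduction.

**Theorem 2.3 (Non-definability).** *In MLTT there is no encoding of M-types, for any $\Gamma$ and $k$.*

**Corollary 2.4.** *The same holds after adding any axioms, such as function extensionality, univalence, uniqueness of identity proofs, choice or propositional resizing. It also holds after adding pushouts and propositional truncations that compute judgementally on point constructors, as in [17].*

*Proof.* Put a variable of type $\mathbf 0$ into $\Gamma$. It inhabits every axiom. Interpret a pushout of $X$ and $Y$ as $X+Y$, which is definable from $\Sigma$ and $\mathbf 2$, and interpret $\|X\|$ as $X$. The path constructors and their propositional computation rules become axioms. This interpretation preserves typing and conversion. ∎

## 3 Examples

In this section, we show that small changes to the setting reverse the answer. We begin with two familiar cases.

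**Example 3.1 (Constant branching).** If $B$ does not depend on $A$, put $T_0=A$ and $T_{j+1}=B\to T_j$. Then $M=\Pi j{:}\mathbb N.\,T_j$ satisfies (1), with $\mathsf{tl}\,z\,b=\lambda j.\,z\,(j+1)\,b$. This covers streams.

**Example 3.2 (A larger universe).** The type of all tuples $(C,\ell,n,c)$ with $C:U_k$ satisfies (1) for carriers in $U_k$, but it lives in $U_{k+1}$.

Let us now turn to indexed M-types. Here $A$, $B$ and $C$ depend on an index $i:I$, and the subtree at $b:B\,i\,a$ has a given index $r\,i\,a\,b$. We suppress the indices, as they are determined throughout. Put

$$T_0=A,\qquad T_{j+1}=\Sigma a{:}A.\,\Pi b{:}B\,a.\,T_j.$$

For $t:T_{j+1}$, $p:\mathsf{Id}(\mathsf{fst}\,t,a)$ and $b:B\,a$, define $\mathsf{sub}(t,p,b):T_j$ by $\mathsf J$, so that $\mathsf{sub}(t,\mathsf{refl},b)\equiv\mathsf{snd}\,t\,b$. For $x:\Pi j.\,T_j$ put

$$\mathsf{Link}\,x=\Pi j.\,\mathsf{Id}(\mathsf{fst}(x(j+1)),x\,0),\qquad \mathsf{shift}(x,p,b)=\lambda j.\,\mathsf{sub}(x(j+1),p\,j,b).$$

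A coalgebra has approximations $u\,c\,0=\ell\,c$ and $u\,c\,(j+1)=(\ell\,c,\lambda b.\,u\,(n\,c\,b)\,j)$. These satisfy $\mathsf{shift}(u\,c,\lambda j.\mathsf{refl},b)\equiv u\,(n\,c\,b)$.

Thus it suffices to find a family $\mathsf{Coh}$ with operations

$$\mathsf{link}:\mathsf{Coh}\,x\to\mathsf{Link}\,x,\qquad \mathsf{step}:\Pi w\,b.\,\mathsf{Coh}(\mathsf{shift}(x,\mathsf{link}\,w,b)),$$

and for each coalgebra terms $v\,c:\mathsf{Coh}(u\,c)$ with

$$\mathsf{link}(v\,c)\equiv\lambda j.\mathsf{refl},\qquad \mathsf{step}\,(v\,c)\,b\equiv v\,(n\,c\,b).\tag{2}$$

Indeed, $M=\Sigma x.\,\mathsf{Coh}\,x$ then satisfies (1) for carriers in every universe, with $\mathsf{corec}\,c=(u\,c,v\,c)$, $\mathsf{hd}(x,w)=x\,0$ and $\mathsf{tl}\,(x,w)\,b=(\mathsf{shift}(x,\mathsf{link}\,w,b),\mathsf{step}\,w\,b)$.

**Theorem 3.3.** *Indexed M-types with the rules (1) are definable in the CoIC, without axioms.*

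*Proof.* Identity types lie in $\mathsf{Prop}$. For a predicate $R$, let $\Phi R\,x$ be the type of pairs of $p:\mathsf{Link}\,x$ and a proof of $\Pi b.\,R(\mathsf{shift}(x,p,b))$. Both components are proofs, so this is a proposition with both projections.

Let $\mathsf{Coh}\,x$ be the impredicative existential over $R$, $s:\Pi y.\,R\,y\to\Phi R\,y$ and $w:R\,x$. Eliminating it into $\Phi\,\mathsf{Coh}\,x$ by

$$(R,s,w)\mapsto\big(\mathsf{fst}(s\,x\,w),\ \lambda b.\,(R,s,\mathsf{snd}(s\,x\,w)\,b)\big)$$

gives $\mathsf{link}$ and $\mathsf{step}$. For a coalgebra, let $R$ be the inductive predicate with constructor $\mathsf{in}\,c:R(u\,c)$, and let $s$ send $\mathsf{in}\,c$ to $(\lambda j.\mathsf{refl},\lambda b.\,\mathsf{in}(n\,c\,b))$. Then $v\,c=(R,s,\mathsf{in}\,c)$ satisfies (2). ∎

**Theorem 3.4.** *Indexed M-types with the rules (1) are definable in MLTT with the eliminator K [16] and its computation rule. Under function extensionality they are final coalgebras.*

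*Proof.* Let addition recurse on its second argument. For $t:T_{(j+1)+h}$ and $t':T_h$ define $E_{j,h}(t,t')$ by

$$E_{j,0}(t,t')=\mathsf{Id}(\mathsf{fst}\,t,t'),\qquad E_{j,h+1}(t,t')=\Pi a\,p\,p'\,b.\ E_{j,h}(\mathsf{sub}(t,p,b),\mathsf{sub}(t',p',b)).$$

Put $\mathsf{Coh}\,x=\Pi j\,h.\,E_{j,h}(x((j+1)+h),x\,h)$, $\mathsf{link}\,w=\lambda j.\,w\,j\,0$ and

$$\mathsf{step}\,w\,b=\lambda j\,h.\ w\,j\,(h+1)\,(x\,0)\,(\mathsf{link}\,w\,((j+1)+h))\,(\mathsf{link}\,w\,h)\,b.$$

Let $v\,c\,j\,0=\mathsf{refl}$. Define $v\,c\,j\,(h+1)\,a\,p\,p'\,b$ by $\mathsf J$ on $p'$ and then K on $p$, with result $v\,(n\,c\,b)\,j\,h$. Both eliminators compute on $\mathsf{refl}$, which gives (2).

Under function extensionality $\mathsf{Coh}\,x$ is a proposition. For $z=(x,w)$, path induction gives $x(j+1)=(\mathsf{hd}\,z,\lambda b.\,\mathsf{fst}(\mathsf{tl}\,z\,b)\,j)$. Hence every homomorphism $f:C\to M$ satisfies $\mathsf{fst}(f\,c)\,j=u\,c\,j$, by induction on $j$, and so $f=\mathsf{corec}$. ∎

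## 4 Marked Types and Marked Terms

From now on, we assume that an encoding in MLTT is given. Let $\Gamma_0$ be the context of $m$, extended by variables $b_{i+1}:B(\ell\,c_i)$, where $c_0=c$ and $c_{i+1}=n\,c_i\,b_{i+1}$. Contexts and substitutions are understood over $\Gamma_0$. A substitution $\Delta\to\Xi$ assigns terms in $\Delta$ to the variables of $\Xi$.

A mark singles out one occurrence of $c$, which we think of as being moved slightly. Moving it disturbs the types of other subterms, and casts record these disturbances.

**Definition 4.1 (Marked terms).** Marked terms are given by

$$\hat t::=c^\theta\mid\lambda x.\hat t\mid\hat f\,a\mid f\,\hat a\mid Qx{:}\hat X.Y\mid Qx{:}X.\hat Y\mid\kappa(\dots,\hat a,\dots)\mid\langle\hat X\rangle w,$$

where letters without a hat are ordinary terms. The *erasure* $t$ of $\hat t$ replaces $c^\theta$ by $c$ and $\langle\hat X\rangle w$ by $w$. It must be well-typed, and in a *cast* $\langle\hat X\rangle w$ we require $w:X$.

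The *tag* $\theta$ is a substitution from the context at the mark into some fixed context, and substitutions act on it. The *dimension* of $\hat t$ is the number of its casts.

We work with finite formal sums of marked terms with convertible erasures. Term formers distribute over sums. We write $t[\hat a/x]$ for the sum, over all occurrences of $x$ in $t$, of the term with $\hat a$ at that occurrence and $a$ at the others.

**Definition 4.2 (Equivalence).** Let $\approx$ be the least congruence, with respect to sums and term formers, that contains the following rules.

**(R1)** Unmarked subterms and tags may be replaced by convertible ones.

**(R2)** $(\lambda x.\hat t)\,a\approx\hat t[a/x]$, $\ (\lambda x.t)\,\hat a\approx t[\hat a/x]$ and $\hat f\approx\lambda x.\hat f\,x$.

**(R3)** $(\langle\Pi x{:}\hat X.Y\rangle f)\,a\approx f\,(\langle\hat X\rangle a)$ and $(\langle\Pi x{:}X.\hat Y\rangle f)\,a\approx\langle\hat Y[a/x]\rangle(f\,a)$.

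**(R4)** A constructor with a marked parameter is $\approx0$, and $\mathsf J(X,a,P,w,\hat b,\mathsf{refl})\approx0$.

**(R5)** With $\hat W$ standing for the marked W-type on the left,

$$\begin{aligned}
\langle\Sigma x{:}\hat X.Y\rangle\mathsf{pair}(a,b)&\approx\mathsf{pair}(\langle\hat X\rangle a,b)\\
\langle\Sigma x{:}X.\hat Y\rangle\mathsf{pair}(a,b)&\approx\mathsf{pair}(a,\langle\hat Y[a/x]\rangle b)\\
\langle\mathsf Wx{:}\hat X.Y\rangle\mathsf{sup}(a,f)&\approx\mathsf{sup}(\langle\hat X\rangle a,f)+\mathsf{sup}(a,\langle Y[a/x]\to\hat W\rangle f)\\
\langle\mathsf Wx{:}X.\hat Y\rangle\mathsf{sup}(a,f)&\approx\mathsf{sup}(a,\langle\hat Y[a/x]\to W\rangle f)+\mathsf{sup}(a,\langle Y[a/x]\to\hat W\rangle f)\\
\langle\mathsf{Id}(\hat X,a,b)\rangle\mathsf{refl}&\approx0\\
\langle\mathsf{Id}(X,\hat a,b)\rangle\mathsf{refl}&\approx\langle\mathsf{Id}(X,b,\hat a)\rangle\mathsf{refl}\\
\mathsf J(X,a,P,w,b,\langle\mathsf{Id}(X,a,\hat b)\rangle\mathsf{refl})&\approx\langle P\,\hat b\,\mathsf{refl}\rangle w.
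\end{aligned}$$

By abstracting $x$ and the later variables, we obtain from (R1) and (R2) that

$$t\equiv u\quad\text{implies}\quad t[\hat a/x]\approx u[\hat a/x].\tag{3}$$

Apply this to the ι-rules. By (R4), an ι-redex with a marked argument is either $\approx 0$ or equivalent to the sum of the contracta in which one copy of that argument is marked.

A *step* $\hat t\to\hat t'$ is a β- or ι-contraction, an η-expansion, or a use of (R3) or (R5) from left to right. It may occur anywhere in $\hat t$, and it selects one summand of the result.

**Remark 4.3.** The last rule of (R5) moves the free endpoint of the path. There is no such rule for K, and this is where the proof fails for the theory of Theorem 3.4.

No rule inspects the mark. Hence $\approx$ and $\to$ are preserved by *retagging*, which replaces each tag $\theta$ by $\theta_0\circ\theta$. They are also preserved by the *shift*. The shift $t^+$ substitutes $c_1$ for $c$ and $b_{i+1}$ for $b_i$, and it sends $c^\theta$ to $n\,c^{\theta^+}b_1$. We write $t^{+j}$ for its iterates.

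**Definition 4.4 (Cells).** The *cells* of a normal term $t:X$ are the following marked terms, with the tag left open.

- If $t=\lambda x.u$, they are $\lambda x.e$ for the cells $e$ of $u$.
- If $t=\mathsf{refl}(Y,a)$, they are $\langle\mathsf{Id}(Y,a,e)\rangle t$ for the cells $e$ of $a$.
- If $t$ starts with another constructor or a type former, they are obtained by replacing one non-parameter argument by one of its cells.
- If $t$ is neutral, they are obtained by replacing one argument by one of its cells. In addition there are the cells $\langle e\rangle t$ for the cells $e$ of $X$, and the mark itself if $t=c$.

The cells of any term are those of its normal form. We write $\Delta_e$ for the context of binders above the mark of $e$, and $e^\theta$ for $e$ with the tag $\theta$.

By Fact 2.1(3), every term has finitely many cells.

**Example 4.5.** The types $A$, $C$, $\mathbb N$ and $U_i$ have no cells. The term $\ell\,c$ has one. The term $c_1$ has two, namely

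$$n\,\hat c\,b_1\qquad\text{and}\qquad n\,c\,(\langle B(\ell\,\hat c)\rangle b_1).$$

Substituting the neutral term $c_1$ for $c$ preserves normal forms. So the cells of $m^+$ come in pairs $e^+,e^\flat$, one pair for each cell $e$ of $m$. They arise by shifting $e$ and putting the first or the second of these terms in place of the mark. Both have the context $\Delta_e^+$.

## 5 Meta Properties

We state here the three key lemmas. Their proofs are in the appendices.

### 5.1 Normal Forms

**Lemma 5.1 (Cells form a basis).** *Every marked term $\hat t$ is equivalent to a sum of tagged cells of $t$, which is unique up to conversion of tags. Each summand is reached from $\hat t$ by a sequence of steps in which no binder above a step is instantiated later.*

### 5.2 Boundaries

The boundary of a marked term collects the disturbances that its mark causes. Let $\approx_2$ be $\approx$ with coefficients taken modulo 2. By Lemma 5.1, the tagged cells form a basis over $\mathbb F_2$.

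**Definition 5.2 (Boundary).** Put $d\,c^\theta=0$. Let $d$ commute with $\lambda x.(-)$, $(-)\,a$, $Qx{:}X.(-)$ and $\langle-\rangle w$, and put

$$\begin{aligned}
d(f\,\hat a)&=f\,(d\hat a)+\langle Y[\hat a/x]\rangle(f\,a)\qquad\text{for }f:\Pi x{:}X.Y,\\
d(Qx{:}\hat X.Y)&=Qx{:}d\hat X.Y+Qx{:}X.\,Y[\langle\hat X\rangle x/x],\\
d\,\kappa(\dots\hat a_i\dots)&=\kappa(\dots d\hat a_i\dots)+\textstyle\sum_{j>i}\kappa(\dots\langle\hat Z_j\rangle a_j\dots)+\langle\hat Z\rangle\kappa(\vec a).
\end{aligned}$$

Here $\hat Z_j$ and $\hat Z$ arise from the typing rule of $\kappa$ by substituting $a_1,\dots,\hat a_i,\dots,a_r$.

For every one-hole context $E$, the definition gives

$$d(E[\hat t])=E[d\hat t]+\textstyle\sum_iE_i[\hat t],\tag{4}$$

where the contexts $E_i$ depend only on $E$ and the erasure $t$.

**Lemma 5.3 (Soundness of the boundary).** *The operation $d$ respects $\approx_2$.*

**Example 5.4.** By (R3), $d(n\,\hat c\,b_1)\approx_2 n\,c\,(\langle B(\ell\,\hat c)\rangle b_1)$. The boundary of the latter term is $0$.

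### 5.3 Ranks

The *components* of a closed type $Qx{:}X.Y$ are $X$ and all $Y[a/x]$. The component of $\mathsf{Id}(X,a,b)$ is $X$, and the components of a universe are its elements. A closed type is *public* if $C$ cannot be reached from it by passing to components zero or more times. A closed term is public if it has a public type or is one.

Let $\pi$ substitute $\lambda x\,y.x$ for $n$ and $b_1$ for every $b_i$, so that $\pi(t^+)\equiv\pi(t)$. We call a marked term in $\Gamma_0$ public if the image of its erasure under $\pi$ is. The *finite part* of an ordinal $\omega\alpha+j$ is $j$.

**Lemma 5.5 (Ranks).** *The type $M$ is public. Moreover, let $e$ be a cell of $m$ and let $\iota:\emptyset\to\Delta_e$ be in normal form. Then there are a subterm $\hat p$ of $e$ containing the mark, and a map $\rho$ from public marked terms in $\Gamma_0$ to ordinals that ignores tags, such that:*

1. *If $\hat t\to\hat t'$, then $\rho(\hat t)\ge\rho(\hat t')$.*
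2. *If $\hat t$ and $E[\hat t]$ are both public marked terms in $\Gamma_0$, then $\rho(E[\hat t])=\rho(\hat t)$.*
3. *The term $\hat q=\hat p[\iota]$ is public, and the finite part of $\rho(\hat q^{+j})$ is at least $2^j$.*

This is the lemma that fails for Example 3.2 and for the CoIC.

## 6 Non-Definability

### 6.1 The Trace Formula

For $s:\Delta^+\to\Delta$ put $s^{(N)}=s\circ s^+\circ\dots\circ s^{+(N-1)}$. We call $s$ *eventually constant* if some $s^{(N)}$ with $N\ge1$ factors, up to conversion, through the empty context. Let $F(\hat t)=\mathsf{tl}\,\hat t\,b_1$ for $\hat t$ with erasure $m$.

**Proposition 6.1 (Fixed cell).** *There are a cell $e$ of $m$ and an eventually constant $s:\Delta_e^+\to\Delta_e$ such that $(e^+)^s$ is a summand of $F(e^{\mathrm{id}})$.*

*Proof.* Let $e$ and $e'$ range over the cells of $m$. By Lemma 5.1 and Example 4.5 we can write

$$d(e^{\mathrm{id}})\approx\sum_{e'}e'^{\,D(e',e)},\qquad F(e^{\mathrm{id}})\approx\sum_{e'}(e'^+)^{S(e',e)}+\sum_{e'}(e'^\flat)^{H(e',e)}.$$

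The exponents are finite sums of substitutions, $\Delta_{e'}\to\Delta_e$ for $D$ and $\Delta_{e'}^+\to\Delta_e$ for $S$ and $H$. The rules of $\approx$ do not inspect the mark, so (4) and Example 5.4 give

$$d((e^+)^\theta)\approx_2(e^\flat)^\theta+\sum_{e'}(e'^+)^{\theta\circ D(e',e)^+},\qquad d((e^\flat)^\theta)\approx_2\sum_{e'}(e'^\flat)^{\theta\circ D(e',e)^+}.$$

On the other hand, the type of $\mathsf{tl}$ and (R3) give

$$dF(\hat t)+F(d\hat t)\approx_2\mathsf{tl}\,m\,(\langle B(\mathsf{hd}\,\hat t)\rangle b_1).\tag{5}$$

We put $\hat t=e^{\mathrm{id}}$ and count, on both sides, the eventually constant tags on $e^\flat$. Then we add up over all $e$, modulo 2.

On the left, by Lemma 5.3, the tags on $e^\flat$ are

$$S(e,e)+\sum_{e'}H(e',e)\circ D(e,e')^++\sum_{e'}D(e',e)\circ H(e,e').$$

After summing over $e$, the terms of the last two sums are matched in pairs $u\circ v^+$ and $v\circ u$. We have

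$$(v\circ u)^{(N+1)}=v\circ(u\circ v^+)^{(N)}\circ u^{+N},\qquad(u\circ v^+)^{(N+1)}=u\circ((v\circ u)^{(N)})^+\circ v^{+(N+1)}.$$

So one member of a pair is eventually constant exactly if the other is, and the two sums cancel. What remains is the number of eventually constant terms in $\sum_eS(e,e)$.

On the right, write $\mathsf{hd}\,e^{\mathrm{id}}\approx\ell\,c^{K(e)}$, where $K(e)$ is a sum of substitutions $\emptyset\to\Delta_e$. By (3) and the equation for $\mathsf{tl}$,

$$\mathsf{tl}\,m\,(\langle B(\ell\,c^u)\rangle b_1)\approx\sum_{\dim e'=0}(e'^\flat)^u.$$

All these tags are constant. The count is therefore the total number of terms in the $K(e)$ with $\dim e=0$. The sum of these cells $e$ is the result of marking each occurrence of $c$ in $m$ in turn. By (3) and the equation for $\mathsf{hd}$, applying $\mathsf{hd}$ to this sum gives the single cell $\ell\,\hat c$. So the count is 1.

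Thus some $S(e,e)$ contains an eventually constant substitution. ∎

### 6.2 No Cell Is Fixed

*Proof of Theorem 2.3.* Take $e$ and $s$ from Proposition 6.1. Choose $N$ and a normal $\iota:\emptyset\to\Delta_e$ with $s^{(N)}\equiv\iota$, and put

$$F_N(\hat t)=\mathsf{tl}\,(\cdots(\mathsf{tl}\,\hat t\,b_1)\cdots)\,b_N.$$

By shifting and retagging, $(e^{+N})^\iota$ is a summand of $F_N(e^{\mathrm{id}})$. Nothing can cancel, since $\approx$ has coefficients in $\mathbb N$. Lemma 5.1 provides a sequence of steps that leads to this summand.

Take $\hat p$, $\hat q$ and $\rho$ from Lemma 5.5, and follow the marked copy of $\hat p$ along the sequence. At first it is only moved and substituted into. Stop just before the first step that takes place inside it or inspects its root, or at the end if there is no such step.

The term is then $E[\hat p[\theta]]$, and the binders of $E$ above the hole are never instantiated afterwards. Since the tag records all instantiations, $\theta$ is convertible to the corresponding part of the final tag $\iota$. Normalising the occurrences of $\theta$ gives $E[\hat p[\theta]]\to^*E[\hat q]$. These two terms are equivalent by (R1), so they have the same summands. A second use of Lemma 5.1 therefore gives

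$$F_N(e)\to^*E[\hat q]\to^*e^{+N}.$$

We shift this $j$ times and apply items 1 and 2 of Lemma 5.5:

$$\rho(e^{+j})\ \ge\ \rho(\hat q^{+j})\ \ge\ \rho(e^{+(j+N)}).$$

Hence the ordinals $\rho(\hat q^{+iN})$ decrease weakly in $i$, and they are eventually constant. By item 3 their finite parts are unbounded, which is a contradiction. ∎

## 7 Conclusion

We have shown that coinductive types with their computation rules are a proper extension of MLTT and of homotopy type theory, in the sense that the rules cannot be derived. They become derivable with impredicative propositions or with K. By Corollary 2.4, it is the computational behaviour of these features that matters, and postulating resizing or uniqueness of identity proofs does not suffice.

Some questions remain. We followed [17] in not having judgemental η for Σ-types, and we have not treated that extension or cubical type theory. Moreover, our theorem concerns definitions inside the theory. It leaves room for translations that reinterpret all type formers.

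## A Normal Forms

### A.1 Existence

We run the strategy of Fact 2.1 on the erasure and let the mark follow. The argument is by induction on the dimension, and then on the run of Fact 2.1(3).

The marked type in a cast has smaller dimension, so we may bring it into weak head normal form. If it is a universe, $\mathbb N$ or a finite type, then it has no cells and the cast is $\approx0$.

A head step of the erasure can be copied on the marked term, unless a cast sits on the function of an application or on the constructor of an ι-redex. In that case we use (R3) or (R5). Each use removes the summand, swaps endpoints, moves the cast into an argument or past one application, or performs the $\mathsf J$-step itself. So the head step is made after finitely many uses.

Once the erasure is in weak head normal form, we remove in the same way any cast on a partial application or on a constructor. We discard marked parameters by (R4). Four possibilities remain:

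- the term is the mark itself;
- the mark is in an argument;
- the term is a cast on a neutral term;
- the term is $\langle\mathsf{Id}(X,a,\hat b)\rangle\mathsf{refl}$.

These are the cases of Definition 4.4. We normalise the unmarked parts and continue with the marked one. The procedure goes under a binder only when that binder belongs to the final result, as required.

### A.2 Uniqueness

We construct a model of $\approx$ that tells tagged cells apart. An *address* is a finite word of numbers and variables of $\Omega$. Let $O$ be the commutative monoid of functions from addresses to formal sums of closed tags. We write $j\cdot o$ for the result of prefixing $j$ to all addresses in $o$.

**Values and tangents.** By recursion on $\prec$ we assign to each closed term $t$ a set $V(t)$ of *values* and a commutative monoid $T(t)$ of *tangents*. Products over $(a,v)$ range over the closed terms $a$ of the relevant type and $v\in V(a)$.

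| $t$ | $V(t)$ | $T(t)$ |
|---|---|---|
| function | $\prod_{(a,v)}V(t\,a)\times\mathrm{Hom}(T(a),T(t\,a))$ | $\prod_{(a,v)}T(t\,a)$ |
| type | $1$ | $O\times\prod_{(a,v),\ a:t}T(a)$ |
| $\mathsf{refl}(X,a)$ | $1$ | $T(a)$ |
| other constructor term, with non-parameter arguments $a_j$ | $\prod_jV(a_j)$ | $\prod_jT(a_j)$ |
| other neutral term | $1$ | $O$ |

The second component of a tangent to a type is its *action*.

By the same recursion we define additive maps $\mathrm{obs}:T(t)\to O$, and for neutral $t$ a value ${\uparrow}t$ and an additive map $\mathrm{in}:O\to T(t)$.

- For functions, $\mathrm{obs}(\tau)$ at the address $x\alpha$ is $\mathrm{obs}(\tau(x,{\uparrow}x))$ at $\alpha$, where $x$ is a variable of the domain. It is $0$ at other addresses. For $\mathsf{refl}(X,a)$ we use the map for $a$, and for other constructors $\sum_jj\cdot\mathrm{obs}(\tau_j)$. Otherwise we take the $O$-component.
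- For functions, $\mathrm{in}$ is pointwise. For types, $\mathrm{in}(o)$ is $o$ with the constant action $0\cdot o$. Otherwise $\mathrm{in}(o)=o$.
- For functions, ${\uparrow}t\,(a,v)=({\uparrow}(t\,a),\ \tau\mapsto\mathrm{in}(j\cdot\mathrm{obs}\,\tau))$, where $a$ is argument number $j\ge1$ of $t\,a$.

**Interpretation.** An environment gives each variable a closed term and a value. Ordinary terms are interpreted as values, and marked terms as tangents. We also allow a variable occurrence as the mark, with a prescribed tangent $\tau$. Let $[\![t]\!]_x(\tau)$ be the sum of the resulting interpretations over all occurrences of $x$ in $t$.

1. The mark $c^\theta$ has the tag $\theta$ at the empty address and $0$ elsewhere.
2. The value of $\lambda x.t$ is $(a,v)\mapsto([\![t]\!],[\![t]\!]_x)$, and the tangent of $\lambda x.\hat t$ is $(a,v)\mapsto[\![\hat t]\!]$. Applications $f\,a$ and $\hat f\,a$ evaluate at $(a,[\![a]\!])$. For $f\,\hat a$ we apply the map stored in $[\![f]\!]$ to $[\![\hat a]\!]$.
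3. A cast $\langle\hat X\rangle w$ evaluates the action of $[\![\hat X]\!]$ at $(w,[\![w]\!])$.
4. A constructor forms the tuple of values, and it injects the tangent of a marked argument. Marked parameters give $0$.
5. A type former whose $j$th argument has the tangent, or family of tangents, $\tau$ has the $O$-component $o=j\cdot\mathrm{obs}\,\tau$. It acts on neutral non-functions by $0\cdot o$. It acts on functions, pairs and $\mathsf{sup}$ as the right-hand sides of (R3) and (R5) prescribe, by recursion on the tree in the last case. It acts on $\mathsf{refl}$ by $\tau$ if an endpoint is marked, and by $0$ otherwise.
6. An eliminator whose closed scrutinee is neutral has the value ${\uparrow}$. A tangent $\tau$ in argument $j$ gives $\mathrm{in}(j\cdot\mathrm{obs}\,\tau)$.
7. Otherwise the eliminator is interpreted as its contractum, by recursion on the scrutinee. The components of the value and tangent of the scrutinee serve for the arguments of the constructor, and we sum over all marked copies. For $\mathsf J$, a tangent $\tau$ in the scrutinee gives $[\![\langle P\,\hat b\,\mathsf{refl}\rangle w]\!]$ with $\tau$ as the tangent of $\hat b$.

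**Soundness.** Induction on terms shows that substitution is interpreted by extending the environment, that $[\![t[\hat a/x]]\!]=[\![t]\!]_x([\![\hat a]\!])$, and that one-hole contexts act additively.

It follows by induction on conversions that convertible terms have the same value and the same maps $[\![-]\!]_x$. Clause 2 gives β and η, and clause 7 gives ι. This validates (R1) and (R2). The rules (R3)–(R5) hold by clauses 3, 4, 5 and 7.

Now interpret every free variable $x$ by itself, with the value ${\uparrow}x$. The recursion in Definition 4.4 assigns to each cell an address. It lists a fresh variable for each binder, $j$ for entering the $j$th argument, and $0$ for a cast on a neutral term. By induction on cells, $\mathrm{obs}[\![e^\theta]\!]$ is $\theta$ at the address of $e$, and $0$ at the addresses of the other cells. So the interpretation of a sum of tagged cells determines that sum. This completes the proof of Lemma 5.1. ∎

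## B Boundaries

We first calculate modulo 2 and modulo (R1)–(R3), and we write $=$ for the resulting equality. Note that (3) holds for it.

**Lemma B.1 (Boundary of a substitution).** *Let $\Theta,x{:}X,\Delta\vdash t:Y$, and let $\hat a$ be a marked term of type $X$ in $\Theta$. Then*

$$d(t[\hat a/x])=t[d\hat a/x]+\langle Y[\hat a/x]\rangle t[a/x]+\sum_{(y:Z)\in\Delta}t[a/x]\big[\langle Z[\hat a/x]\rangle y/y\big].$$

*Proof.* We use induction on the typing derivation, and abbreviate $Z[\hat a/x]$ to $\hat Z$. We leave out the unmarked substitution of $a$.

- If $t=x$, both sides are $d\hat a$. If $t$ is a variable of $\Theta$, both are $0$. If $t$ is a variable of $\Delta$, the last two terms cancel.
- Conversion is covered by (3). Under cumulativity the cast is $0$ before and after.
- Let $t=\lambda y.u:\Pi y{:}Z.Y$. By (R2) and (R3), the cast on $t$ equals $\lambda y.u[\langle\hat Z\rangle y/y]+\lambda y.\langle\hat Y\rangle u$. These are the term for $y$ and the cast in the hypothesis for $u$.
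- Let $t=Qy{:}Z.Y$. The extra term $Qy{:}Z.Y[\langle\hat Z\rangle y/y]$ in the definition of $d$ cancels the term for $y$ in the hypothesis for $Y$.
- Let $t=f\,u$ with $f:\Pi y{:}Z.Y$. By (R3), the cast on $f$ contributes $f(\langle\hat Z\rangle u)+\langle\hat Y[u/y]\rangle(f\,u)$. The first of these cancels the cast in the hypothesis for $u$. The second, together with the term $\langle Y[\hat u/y]\rangle(f\,u)$ from the definition of $d$, is the cast along $(Y[u/y])[\hat a/x]$.
- Let $t=\kappa(\vec a)$, and take a fresh variable $f:\Pi\vec z{:}\vec Z.Z$. By (R3), the boundary of $f\,a_1\cdots\hat a_i\cdots a_r$ is given by the same formula as that of $\kappa(\dots\hat a_i\dots)$. So we use the previous case for $f\,\vec a$, substitute $\lambda\vec z.\kappa(\vec z)$ for $f$, and apply (R2). ∎

*Proof of Lemma 5.3.* By (4), it suffices to check the generating rules.

Rule (R1) is respected by (3). The first and third rules of (R2) are respected because $d$ commutes with unmarked substitution. The second is Lemma B.1 with empty $\Delta$. Both sides of the first rule of (R3) have the boundary

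$$f(\langle d\hat X\rangle a)+\langle Y[\langle\hat X\rangle a/x]\rangle(f\,a),$$

and the second rule is immediate. Thus $d$ is well-defined modulo (R1)–(R3).

Next we show $dd=0$ by induction. For a type $Y$, Lemma B.1 gives $d(Y[\hat a/x])=Y[d\hat a/x]$. Hence the two casts in $dd(f\,\hat a)$ cancel, and so do the two extra terms in $dd(Qx{:}\hat X.Y)$. Constants reduce to applications as above, and the other cases are immediate.

Finally, let $\hat z$ be a left-hand side of (R4). Expand $d\hat z$ by Definition 5.2, and delete the summands that vanish by (R4). The equations $d\hat z=0$ then become the seven rules of (R5). In order, they come from the two parameters of $\mathsf{pair}$, of $\mathsf{sup}$ and of $\mathsf{refl}$, and from the endpoint of $\mathsf J$.

So (R4) and (R5) together divide out the span of all $E[\hat z]$ and $E[d\hat z]$. This span is closed under $d$, by (4) and $dd=0$. ∎

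## C Ranks

### C.1 The Type $M$ Is Public

We define *clean* closed terms by recursion on $\prec$.

- A function is clean if it sends clean arguments to clean results.
- A constructor term is clean if its non-parameter arguments are.
- A type $Qx{:}X.Y$ is clean if $X$ and all $Y[a/x]$ with $a$ clean are. The type $\mathsf{Id}(X,a,b)$ is clean if $X$ is.
- The type $C$ is not clean, and all remaining terms are.

Every neutral term other than $C$ is clean. Hence a term in which $C$ does not occur is clean whenever its variables are instantiated by clean terms. This follows by induction on the term, with an inner induction on the scrutinee for eliminators. In particular, $M$ is clean.

We claim that a clean type in $U_k$ is public and has only clean elements, and we use induction on $\prec$. For $U_j$ with $j<k$, all iterated components lie in $U_j$, whereas $C$ does not. For $Qx{:}X.Y$, the hypothesis for $X$ makes every $a:X$ clean, so the hypothesis applies to every $Y[a/x]$. Then all elements are clean, by a further induction on trees if $Q=\mathsf W$. The other cases are immediate. Thus $M$ is public.

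### C.2 The Ordinal Model

We vary the model of A.2. Let $\mathcal I$ be the finite set of the terms $\pi(\iota(x))$ for $x\in\Delta_e$. A *weight* is a pair $(\alpha,\delta)\in\omega_1\times\mathbb N$, and weights are ordered componentwise.

Now $V(t)$ and $T(t)$ are posets with finite joins and a least element $\bot$. Each tangent $\tau$ has a weight $|\tau|$, it can be *charged* with a weight $g$ to give $\tau*g$, and it may be *bounded* by an ordinal $\beta$. All of this is defined by recursion on $\prec$.

**Public terms.** Put $V(t)=1$, $T(t)=\omega_1$ and $|\tau|=(\tau,0)$. Let $\tau*(\alpha,\delta)$ be the least ordinal $\ge\tau,\alpha$ whose finite part is at least $\delta$. We say that $\tau$ is bounded by $\beta$ if $\tau\le\beta$.

**Other terms.** We use the table of A.2 with the following changes.

- $O$ is replaced by $1$, and all families are monotone in $v$.
- The tangent entry for $\mathsf{refl}(X,a)$ is $V(a)\times T(a)$.
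- A tangent is a pair $(g,\sigma)$ of a weight and an entry $\sigma$ of the table.
- $\mathrm{Hom}$ consists of the monotone maps $\varphi$ that preserve boundedness by each $\beta$ and satisfy $\varphi(\tau)=\varphi(\tau)*|\tau|$.

For a family $\sigma$, let $(\alpha_a,\delta_a)=|\sigma(a,\bot)|$ and put $|\sigma|=(\sup_a\alpha_a,\max_{a\in\mathcal I}\delta_a)$. The supremum is countable, and an empty maximum is $0$.

The weight of $(g,\sigma)$ is $g\vee|\sigma|$ for functions, and $g$ otherwise. Charging with $g'$ replaces $g$ by $g\vee g'$, and for functions it also charges $\sigma$ pointwise. The tangent is bounded by $\beta$ if $g\le(\beta,0)$ and all tangents in $\sigma$ are bounded by $\beta$.

Charging is monotone, inflationary and idempotent. A tangent bounded by $\beta$ has weight at most $(\beta,0)$, and it stays bounded when charged with such a weight. In particular, $\tau\mapsto\bot*|\tau|$ is the least element of $\mathrm{Hom}$.

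**Interpretation.** We use the clauses of A.2, with joins for sums, and $\bot$ for $0$, ${\uparrow}$ and everything built from $O$. The changes are as follows.

- The mark $c^\theta$ has the tangent $(0,1)$.
- A public $\lambda x.\hat t$ has the tangent $\sup_a[\![\hat t]\!]$. If $f$ is public, then $\hat f\,a$ and $f\,\hat a$ have the tangent of their marked part.
- Any other $\lambda x.t$ stores the map $\tau\mapsto[\![t]\!]_x(\tau)*|\tau|$.
- Newly formed tangents have $g=\bot$. Each cast, $Q$-type and constant is then charged with the weight of its marked argument. A public constructor term or type former is just $0$, charged in this way.
- The components and the action of a public tangent are that tangent itself.
- A marked endpoint of a non-public $\mathsf{Id}$ acts on $\mathsf{refl}$ by its value and its tangent. In clause 7, $\mathsf J$ uses both for $\hat b$.

The following two properties are proved along with the definition, by induction on terms and, in clauses 5 and 7, on the element acted on or the scrutinee. They ensure that the stored maps lie in $\mathrm{Hom}$.

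**(a)** The interpretation is monotone in all values and tangents.

**(b)** If the tangent of a marked subterm is bounded by $\beta$ for all instances of the binders above it, then so is that of the whole term.

Indeed, each clause only projects, forms tuples, joins and suprema, applies elements of $\mathrm{Hom}$, and charges with the weight of its input. As before, substitution is interpreted by extending the environment.

We interpret $\Gamma_0$ by the closed terms given by $\pi$. All values are $\bot$, except that $n$ stores the map $\tau\mapsto\bot*(\alpha,2\delta)$, where $|\tau|=(\alpha,\delta)$. This map lies in $\mathrm{Hom}$, since bounded tangents have $\delta=0$. For public $\hat t$ we put $\rho(\hat t)=[\![\hat t]\!]$.

### C.3 Proof of Lemma 5.5

*Item 1.* We show that contracting a redex increases neither its value nor the tangent of any marking of it, including markings of variable occurrences. By (a), the claim then propagates through contexts.

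- For β, the value is unchanged. A mark in the body is evaluated at the argument, or was bounded by the supremum over all arguments. A mark in the argument was sent to at least the join over its copies. For a public function, this last point is (b).
- For η, the value is unchanged because $\varphi(\tau)=\varphi(\tau)*|\tau|$. The tangent is unchanged if it is public, and otherwise only loses its first component.
- For ι and the last rule of (R5), the redex is interpreted by the contractum, with further charges. If the scrutinee is public, its tangent dominates that of its marked part, and we use (a).
- For the other cast rules at a non-public type, the left-hand side is by definition the charged join of the right-hand sides. At a public type, its tangent dominates that of the marked type on the right, and we use (b). Swapping endpoints changes nothing.

*Item 2.* Let $\beta=\rho(\hat t)$. Then $\rho(E[\hat t])\le\beta$ by (b).

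For the converse, call a public tangent *high* if it is $\ge\beta$. Call a tangent to a non-public function high if all its instances are, and any other tangent $(g,\sigma)$ high if $g\ge(\beta,0)$. A high tangent has weight at least $(\beta,0)$, and charging with such a weight makes a tangent high. Abstraction and application also preserve high tangents. So $[\![E[\hat t]]\!]$ is high, by induction on $E$.

*Item 3.* Among the subterms of $e$ that contain the mark, let $\hat p$ be the smallest one that becomes public under $\iota$ and $\pi$. It exists because $M$ is public, and it is not the mark itself. It is not an abstraction either, since the body would then be public too.

Consider environments that give each $x\in\Delta_e$ the term $\pi(\iota(x))$, with any value. In $\hat p^{+j}$, the mark is replaced by $j$ applications of $n$ to the mark, and this term has the tangent $(0,2^j)$. We claim that every subterm from there up to $\hat p^{+j}$ has a tangent $\tau$ such that

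- $|\tau|\ge(0,2^j)$, unless the subterm is public, and
- $\tau=\tau*(0,2^j)$, unless the subterm is an abstraction.

For non-public terms, the second property implies the first. An abstraction $\lambda x.\hat t$ inherits the first property from its body, because $\pi(\iota(x))\in\mathcal I$. The same goes for the family under a binder $Q$. In $\hat f\,a$, the function is not an abstraction, since $e$ is normal, and so the second property is inherited pointwise. In every other case the tangent is charged with the weight of the marked argument, which is not public. This proves the claim.

Since $\pi(\iota^{+j})\equiv\pi(\iota)$, the ordinal $\rho(\hat q^{+j})$ is the tangent of $\hat p^{+j}$ in such an environment. The second property says that its finite part is at least $2^j$. ∎
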